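# Online Bin Packing with Unknown Delay Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online bin packing in which each item incurs a delay cost until its bin is dispatched. The objective is the number of bins plus the total delay. There are two established models: items are either assigned to bins *immediately*, or their assignment is *deferred* until dispatch. The best previous competitive ratio, even with deferral, was $3.1551$. Like the algorithm attaining it, our algorithms are *non-clairvoyant*: they see only the delay incurred so far.

For immediate assignment, we show that the optimal ratio of a deterministic non-clairvoyant algorithm is exactly $(23+\sqrt{277})/14\approx2.832$. For deferred assignment, we give a deterministic algorithm with ratio $(8+\sqrt{34})/5<2.767$, and prove that no deterministic non-clairvoyant algorithm has ratio below $2.761$. Randomization overcomes both lower bounds and gives ratio $2.555$. As item sizes tend to zero, we determine the optimal non-clairvoyant ratios in both models: they are approximately $2.618$ for deterministic algorithms and $2.310$ for randomized ones.

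## 1 Introduction

*Online bin packing* asks for a sequence of items to be placed in few unit-capacity bins, without knowledge of later items. In the classical problem, a bin never has to leave. When bins represent trucks or network frames, one must also decide when to dispatch them. Waiting may fill a bin, but it holds up the items already there.

Chiang, Hon, Iwama, and Yang [6] recently studied this tradeoff with hard deadlines. They proved that First-Fit has competitive ratio $16/7$, and gave a general deterministic lower bound of $11/5$. We consider the older formulation with *delay costs*, of which deadlines are a limiting case. An item $p$ has an arrival time $\operatorname{arr}(p)$, a size $s(p)\in(0,1]$, and a nondecreasing delay function $d_p$. Dispatching a bin $B$ at time $t$ costs $1+\sum_{p\in B}d_p(t)$.

The problem has been studied in two forms. In the *immediate model*, each item is irrevocably assigned to a bin upon arrival. This is the problem of Ahlroth, Schumacher, and Orponen [1] without holding costs. In the *deferred model*, known as *bin packing with delays*, the contents of a bin are chosen when it is dispatched. Azar, Emek, van Stee, and Vainstein [3] introduced this model and obtained ratio $3.951$. Epstein [9] improved the ratio to $3.1551$. The known lower bound for this model is $2$, inherited from TCP acknowledgment [7], where capacity plays no role.

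The algorithms of [3, 9] pack all pending items whenever their accumulated delay reaches a threshold. They never use future values of the delay functions, so they are *non-clairvoyant*. This is the appropriate setting when the urgency of a shipment becomes apparent only while it waits.

Several related problems have been considered. For deferred assignment with known deadlines, the optimal deterministic ratio lies between $3/2$ and $2$ [2, 5]. For equal sizes and identical linear delays, ratio $2$ is attainable [11]. Lu, Ren, and Liu [12] study a different objective, in which a bin pays only its longest waiting time.

**Our Results.** We ask how well a non-clairvoyant algorithm can do. The table gives our bounds on the optimal competitive ratio. Here $\Omega\approx0.5671$ is the solution of $\Omega=e^{-\Omega}$, and randomized algorithms face an oblivious adversary.

| Model | Deterministic | Randomized |
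|---|---|---|
| Immediate | exactly $(23+\sqrt{277})/14\approx2.832$ | between $2.310$ and $2.555$ |
| Deferred | between $2.761$ and $2.767$ | between $2.310$ and $2.555$ |
| Either, as sizes tend to $0$ | exactly $(3+\sqrt5)/2\approx2.618$ | exactly $1/(1-\Omega)\approx2.310$ |

The upper bounds improve on $3.1551$ whether or not delay functions are announced in advance. The lower bounds apply only to non-clairvoyant algorithms.

In Section 3, we equip First-Fit with a dispatch rule under which fuller bins wait less (Theorem 1). We then randomize this rule (Theorem 2). A random dispatch can change the whole subsequent packing. However, the items offered to a First-Fit bin depend only on older bins, so the bins can be analyzed one at a time.

In Section 4, we exploit deferral (Theorem 3). The obstacle is that regrouping items can waste the delay they have already accumulated. Our algorithm converts this delay into a discount on future bins, available only to bins with enough empty space.

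In Section 5, we prove the deterministic lower bounds (Theorem 4). Section 6 treats small items (Theorem 5). Appendix A adds holding costs.

We use two ideas from [6]: size estimates for First-Fit bins, and a final "garbage collection" phase in lower bounds. Our randomized rule adapts the exponential rules for TCP acknowledgment [4, 10], and our randomized lower bound uses an exponential distribution as in [13]. Sizes just above and below $1/k$ at several scales appear in the constructions of [6, 9].

## 2 Preliminaries

An input $I$ is a finite sequence of items. We write $d_p$ as a function of absolute time. It is continuous and nondecreasing, vanishes up to time $\operatorname{arr}(p)$, and tends to infinity. For a set $B$ of items, $s(B)$ denotes its total size. The set is *feasible* if $s(B)\le1$, and its *slack* is $\sigma(B)=1-s(B)$. We write $z^+=\max\{z,0\}$.

From now on we say that a dispatched bin is *closed*. An item is *pending* if it has arrived and is not in a closed bin. A solution partitions $I$ into feasible bins and closes each no earlier than its last arrival. Both models have the same offline optimum $\mathrm{OPT}(I)$. Hence an upper bound for the immediate model also holds in the deferred model.

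At time $t$, a non-clairvoyant algorithm knows the items that have arrived, their sizes, and their delay functions up to time $t$. It is not told when the input ends. Simultaneous arrivals are processed one by one. The state *at time $\tau$* means the state after all events at that time.

An algorithm is *$R$-competitive* if its expected cost is at most $R\cdot\mathrm{OPT}(I)$ for every $I$. Our lower bounds remain valid if an additive constant is allowed.

**A Sufficient Condition.** For $\lambda\ge1$, let $x$ be the positive solution of $1/x=\lambda+x$, and put

$$\rho(\lambda)=1+\frac1x=1+\lambda+x=1+\frac{\lambda+\sqrt{\lambda^2+4}}2 .$$

**Lemma 1.** *Suppose that an algorithm uses $n$ bins and incurs total delay $D$ on $I$, and that the following hold.*

*(a) $n\le\lambda s(I)+D/x$.*

*(b) For every time $\tau$ and every feasible set $T$ of items arriving by $\tau$, the algorithm incurs delay at most $x$ on the items of $T$ after time $\tau$.*

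*Then its cost is at most $\rho(\lambda)\,\mathrm{OPT}(I)$.*

*Proof.* Let an optimal solution have $n^*$ bins and delay $D^*$. Applying (b) to each of its bins at its closing time gives $D\le D^*+xn^*$. Since $s(I)\le n^*$,

$$n+D\le\lambda n^*+(1+1/x)(D^*+xn^*)=\rho(\lambda)(n^*+D^*).\qquad\square$$

## 3 First-Fit

First-Fit assigns each item to the oldest open bin with enough room, opening a bin if there is none. We must supply a rule for closing bins. In this section $\lambda=9/7$, and the *deficit* of a bin is

$$u(B)=1-\lambda s(B).$$

The following lemma holds under any closing rule. Its two size estimates are due to Chiang et al. [6]; we include their proofs for completeness.

**Lemma 2.** *Let $T$ be feasible. At any time, the open First-Fit bins that contain an item of $T$ have total deficit at most $1$.*

*Proof.* Let these bins be $B_1,\dots,B_K$ in opening order, with total size $S$. We need $S\ge7(K-1)/9$, so assume $K\ge2$. For $i<j$, every item of $B_j$ was rejected by $B_i$, and is therefore larger than $\sigma(B_i)$.

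Each $B_i$ with $i<K$ has at least two items, since otherwise an item of $T\cap B_K$ would have fit in it. If one of these bins has size below $2/3$, all items in later bins exceed $1/3$. Thus at most one of $B_1,\dots,B_{K-1}$ has size below $2/3$. Any of them together with $B_K$ has size above $1$. Hence $S\ge1+2(K-2)/3$, which suffices for $K\le4$.

Next, let $a_j=\max_{i<j}\sigma(B_i)$ for $2\le j\le K$. These numbers are nondecreasing. Their sum is at most $s(T)\le1$, and $s(B_K)\ge a_K$. Therefore

$$S\ge K-1-\sum_{j=2}^{K-1}a_j\ge K-2+\frac1{K-1},$$

which suffices for $K\ge5$. $\square$

### 3.1 A Deterministic Closing Rule

**Theorem 1.** *In the immediate model, the optimal competitive ratio of a deterministic non-clairvoyant algorithm is exactly $\rho(9/7)=(23+\sqrt{277})/14$. It is attained by First-Fit when each bin $B$ is closed as soon as $\sum_{p\in B}d_p(t)\ge x\,u(B)$.*

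*Proof.* The lower bound is proved in Section 5.1. For the upper bound, we verify the conditions of Lemma 1. When $B$ closes, $1\le\lambda s(B)+\sum_{p\in B}d_p(t)/x$. Summing over bins gives (a).

For (b), consider a bin that is open at time $\tau$ and has deficit $u$ at that time. Its deficit never increases and its delay is continuous, so its total delay at closing is at most $xu$. Summing over the open bins that meet $T$, Lemma 2 gives (b). $\square$

### 3.2 A Randomized Closing Rule

**Theorem 2.** *In both models, there is a randomized non-clairvoyant algorithm with competitive ratio less than $2.555$.*

Let $R>1$ and $c$ satisfy

$$c=R\ln\frac R{R-1},\qquad R=\lambda+c. \tag{1}$$

The function $R-R\ln(R/(R-1))$ increases from $-\infty$ to $\infty$, and exceeds $1.286>9/7$ at $R=2.555$. Thus $R<2.555$.

Items are assigned by First-Fit. The $i$-th bin opened has an independent threshold $\theta_i$, uniform in $(0,1)$, and its own variable $G$, initially $1$. For an item $p$ in the bin, let $g_p$ be the value of $G$ when $p$ arrived. If an arrival makes the deficit $u$ nonpositive, the bin is closed at once. Otherwise, $G$ evolves continuously according to

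$$-u\,\mathrm dG=\sum_{p\in B}(Rg_p-G)\,\mathrm dd_p, \tag{2}$$

and the bin is closed when $G$ reaches $\theta_i$.

Integrals are understood in the Stieltjes sense. Between arrivals, (2) is a linear equation, solved by the integrating factor $\exp(-\sum_p d_p/u)$. Since $R>1$ and $G$ starts each such interval at a value at most every $g_p$, the variable $G$ is nonincreasing. The first item has coefficient at least $R-1$ and unbounded delay, so every bin eventually closes.

*Proof of Theorem 2.* Fix the input and an optimal solution with $n^*$ bins and delay $D^*$. Let $\tau_p$ be the time at which this solution closes the bin of $p$.

Condition on $\theta_1,\dots,\theta_{i-1}$. Every item is offered to older bins first, so this determines the entire history of the first $i-1$ bins. It therefore determines whether an $i$-th bin $B$ is opened, and which items will be offered to it while it is open.

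Suppose that $B$ is opened, and simulate it with threshold $0$. The simulation ends at a finite time $t_e$, when $G=0$ or $u\le0$. In what follows, $G$, $u$, and $g_p$ refer to this simulation, and sums range over its items. The real bin follows the simulation until it closes. Thus it is open at a time $t<t_e$ of the simulation with probability $G(t)$, and it contains $p$ with probability $g_p$.

The cost of $B$ equals $\lambda s(B)$ plus its final deficit plus its delay. The expected final deficit is at most $\int u\,(-\mathrm dG)$, because a closure caused by an arrival has nonpositive deficit. The expected delay is $\sum_p\int G\,\mathrm dd_p$. By (2),

$$\mathbb E[\operatorname{cost}(B)-\lambda s(B)]\le\sum_p\int_{\operatorname{arr}(p)}^{t_e}Rg_p\,\mathrm dd_p. \tag{3}$$

Split the integral for $p$ at $\tau_p$. The earlier part is at most $R\Pr[p\in B]\,d_p(\tau_p)$.

We group the later parts by optimal bins. Let $T$ be an optimal bin that closes at a time $\tau<t_e$ and contains an item of the simulation. Put $\gamma=G(\tau)$. Each such item $p$ has arrived by $\tau$, so $g_p\ge\gamma$. After $\tau$ we therefore have

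$$\frac{Rg_p}{Rg_p-G}\le\frac{R\gamma}{R\gamma-G}.$$

All terms on the right of (2) are nonnegative, and $u$ never increases. Hence

$$\sum_{p\in T}\int_\tau^{t_e}Rg_p\,\mathrm dd_p\le u(\tau)\int_0^\gamma\frac{R\gamma}{R\gamma-g}\,\mathrm dg=c\,\gamma\,u(\tau).$$

Here $\gamma u(\tau)$ is the expected contribution of $B$ to the total deficit of the bins that are open at time $\tau$ and meet $T$. By Lemma 2, this total is at most $1$ for every choice of thresholds.

Removing the conditioning and summing (3) over all bins, we bound the expected cost by

$$\lambda s(I)+RD^*+cn^*\le R(n^*+D^*).\qquad\square$$

## 4 Carry-Over

**Theorem 3.** *In the deferred model, there is a deterministic non-clairvoyant algorithm with competitive ratio at most $\rho(6/5)=(8+\sqrt{34})/5$.*

In this section $\lambda=6/5$. The *credit* of a set $B$ of pending items at time $t$ is

$$e(B)=\frac1{\lambda x}\sum_{p\in B}d_p(t).$$

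Define $f_0(z)=(z-1/6)^+$. Every feasible set satisfies $1\le\lambda s(B)+\lambda f_0(\sigma(B))$. This suggests closing a set as soon as its credit reaches the *price* $f_0(\sigma(B))$.

That rule satisfies condition (a), but not condition (b). Suppose that many tiny items are pending, and one of them accumulates almost enough credit to close them all. A new item arrives that exactly complements it, and the two leave in a full bin. The credit was not needed for this bin, but it is lost. The process can now repeat with the next tiny item.

We therefore carry unused credit over by lowering future prices. The discount applies only to slacks larger than that of the bin just closed. A later bin that is maximal and has such a slack cannot leave the tiny items behind.

> **Algorithm 1: Carry-Over**
>
> Maintain a price function $f$ on $[0,1]$, initially $f_0$. A nonempty feasible set $B$ of pending items is *ready* if $e(B)\ge f(\sigma(B))$. Whenever a ready set exists:
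>
> 1. Extend it to an inclusion-maximal feasible set $B$ of pending items, and close $B$.
> 2. Replace $f$ by $\tilde f$, where $\tilde f(z)=f_0(\min\{z,\sigma(B)\})+(f(z)-e(B))^+$.

**Lemma 3.** *At all times, $f(0)=0$ and*

$$0\le f(z)-f(y)\le f_0(z)-f_0(y)\qquad\text{for }y\le z. \tag{4}$$

*Moreover, when $B$ is closed,*

$$\tilde f(z)-\tilde f(y)\le\min\{f(z)-f(y),\ (f(z)-e(B))^+\}\qquad\text{for }\sigma(B)\le y\le z. \tag{5}$$

*Proof.* We use induction on the number of closed bins. Since $f$ is nondecreasing, the extended set $B$ is still ready. Hence $\tilde f=f_0$ on $[0,\sigma(B)]$. On $[\sigma(B),1]$, we have $\tilde f=f_0(\sigma(B))+(f-e(B))^+$. Both statements follow. $\square$

In particular, $0\le f\le f_0\le5/6$, so every item is eventually packed.

**Lemma 4.** *Carry-Over satisfies condition (a).*

*Proof.* Each update has $\tilde f(1)-f(1)\ge f_0(\sigma(B))-e(B)$. The final value of $f(1)$ is at most its initial value. Thus $\sum_Bf_0(\sigma(B))\le\sum_Be(B)=D/(\lambda x)$. Now sum $1\le\lambda s(B)+\lambda f_0(\sigma(B))$ over all bins. $\square$

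For condition (b), fix $\tau$ and $T$. We must show that the items of $T$ gain credit at most $5/6$ after $\tau$. We may assume that $T$ is nonempty and that all its items are pending at time $\tau$.

The algorithm's bins split $T$ into nonempty groups $Q_1,\dots,Q_K$, listed in closing order. Define

$$z_j=1-\sum_{\ell=j}^Ks(Q_\ell),\qquad \alpha_j=\min\{z_j,s(Q_j),\dots,s(Q_K)\},\qquad C_j=\sum_{i=1}^jf_0(\alpha_i),$$

with $C_0=0$. Both $z_j$ and $\alpha_j$ are nondecreasing in $j$.

**Lemma 5.** *The items of $T$ gain credit at most $C_K+f_0(z_K)$ after $\tau$.*

*Proof.* Let *stage $j$* be the part of the execution after $\tau$ in which the pending items of $T$ are exactly $Q_j\cup\dots\cup Q_K$. Let $A_j$ be the credit gained after $\tau$ by $Q_1,\dots,Q_{j-1}$ before they are packed. Let $E$ be the running total of credit gained by $T$ after $\tau$. We show that throughout stage $j$,

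$$A_j+f(z_j)-f(\alpha_j)\le C_{j-1}+f_0(z_j), \tag{6}$$

$$E\le C_j+f_0(z_j). \tag{7}$$

Since $f\le f_0$, inequality (6) implies

$$A_j+f(z_j)\le C_j+f_0(z_j). \tag{8}$$

Initially $A_1=E=0$, and both invariants hold. Arrivals affect neither. There are three other cases.

*Time passes between closings.* Inequality (6) is unaffected. The set $Q_j\cup\dots\cup Q_K$ is not ready, so $E\le A_j+f(z_j)$. By (8), this gives (7). By continuity, (7) also holds when the next closing time is reached.

*A bin $B$ disjoint from $T$ is closed.* Inequality (7) is unaffected. Maximality of $B$ gives $\sigma(B)<s(Q_\ell)$ for all $\ell\ge j$. Hence $\alpha_j=z_j$ or $\sigma(B)<\alpha_j$. In the first case $f(z_j)-f(\alpha_j)$ remains zero. In the second it does not increase, by (5).

*The bin $B$ containing $Q_j$ is closed, where $j<K$.* Again by maximality, $\alpha_{j+1}=z_{j+1}$ or $\sigma(B)<\alpha_{j+1}$. In both cases,

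$$\tilde f(z_{j+1})-\tilde f(\alpha_{j+1})\le(f(z_{j+1})-e(B))^+.$$

Since $e(B)\ge A_{j+1}-A_j$, the left side of (6) for stage $j+1$ is at most

$$\max\{A_{j+1},\ A_j+f(z_{j+1})\}.$$

Both terms are at most $C_j+f_0(z_{j+1})$. For the first, use $A_{j+1}\le E$ and (7). For the second, use (8) and (4). Thus (6) holds in the new stage. Inequality (7) persists because its right side does not decrease.

The lemma is (7) at the end of stage $K$. $\square$

**Lemma 6.** $C_K+f_0(z_K)\le5/6$.

*Proof.* If $\alpha_K\le1/6$, then $C_K=0$ and the bound is immediate. Otherwise, let $i$ be the first index with $\alpha_i>1/6$, and rename $\alpha_i,\dots,\alpha_K$ as $\beta_1\le\dots\le\beta_k$. We have

$$\beta_1+(\beta_1+\dots+\beta_k)\le z_i+\sum_{\ell=i}^Ks(Q_\ell)=1. \tag{9}$$

In particular, $k\le4$. Also, $\beta_k\le1/2$ and $z_K\le1-\beta_k$, so $f_0(z_K)\le5/6-\beta_k$. With $P=\beta_1+\dots+\beta_{k-1}$, this gives

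$$C_K+f_0(z_K)\le\frac56+P-\frac k6.$$

For $k=1$, we have $P=0$. For $k=2$, (9) gives $3P\le1$. For $k=3$, it gives $2P\le1$. For $k=4$, it gives $P\le1-\beta_1-\beta_4<2/3$. In every case $P\le k/6$. $\square$

Lemmas 5 and 6 establish condition (b). Together with Lemmas 1 and 4, they prove Theorem 3.

We remark that readiness can be tested in polynomial time. Call an item *large* if its size exceeds $1/6$. For each feasible set of pending large items, possibly empty, add the other pending items greedily. This gives $O(|I|^5)$ candidates. If $B$ is ready, consider the candidate built from its large items. This candidate either contains $B$, or has slack below $1/6$ and hence price zero. In both cases it is ready. The function $f$ is piecewise linear, and each update adds $O(1)$ pieces.

## 5 General Lower Bounds

**Theorem 4.** *Every deterministic non-clairvoyant algorithm has competitive ratio at least $\rho(9/7)=(23+\sqrt{277})/14$ in the immediate model, and at least $\rho(43/36)=(115+\sqrt{7033})/72>2.761$ in the deferred model.*

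Fix such an algorithm $\mathrm{ALG}$. The adversary first forces it to close many bins, although few of their items are urgent. It then releases tiny urgent items one at a time. If $\mathrm{ALG}$ serves these quickly, the offline solution simply pays their delay. If $\mathrm{ALG}$ waits, the offline solution serves them on arrival and fills their bins with the earlier items.

To *press* a pending item means to increase its delay at rate $1$ until $\mathrm{ALG}$ closes its bin. Pressing any other item has no effect. We may assume that each press ends. Otherwise, the cost of $\mathrm{ALG}$ grows without bound, while the optimum is at most the number of items. The delay of an item is constant while it is not pressed. After the construction ends, all delay functions increase at rate $1$. Since $\mathrm{ALG}$ is deterministic and non-clairvoyant, it behaves identically on the resulting fixed input.

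In a *round*, the adversary releases some items and then presses some of them, one after another. These are the round's *triggers*. Rounds occupy disjoint time intervals. Let $k_i$ be the number of bins that $\mathrm{ALG}$ closes in round $i$, and let $D_i$ be the total delay its triggers incur in that round.

**Lemma 7.** *Suppose that, for arbitrarily large $V$, the adversary can play rounds whose items can be partitioned into $V$ possibly empty sets, each of size less than $1$, such that:*

1. *each round $i$ has its own set $P_i$, which contains its triggers and no item from a later round;*
2. $\sum_i(k_i-1)\ge\lambda V-O(1)$.

*Then $\mathrm{ALG}$ has competitive ratio at least $\rho=\rho(\lambda)$.*

*Proof.* Call a round *slow* if $D_i\ge x$, and *fast* otherwise. After the given rounds, play additional rounds, each of which releases and presses one tiny item. Choose the size of these items so that any of the $V$ sets has room for $V^2$ of them. Stop when the total number of slow rounds is $V$, or after $V^2$ additional rounds. Let $F$ be the sum of $D_i$ over all fast rounds.

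An offline solution proceeds as follows. In a slow original round, it closes $P_i$ just before pressing begins. In a slow additional round, it immediately closes the new item together with a set that it has not yet closed. At the end, it closes the remaining sets and one bin for the remaining additional items. Only triggers of fast rounds incur delay, so

$$\mathrm{OPT}\le V+1+F.$$

Every additional round has $k_i\ge1$. Every fast round has $1+D_i\ge(1+1/x)D_i=\rho D_i$. If there are $L$ slow rounds, then

$$\mathrm{ALG}\ge\sum_i(k_i-1)+\sum_i(1+D_i)\ge\lambda V+(1+x)L+\rho F-O(1).$$

If $L=V$, this is at least $\rho\,\mathrm{OPT}-O(1)$. Otherwise it is at least $\rho\,\mathrm{OPT}-O(V)$, and also $\mathrm{ALG}\ge V^2$. In both cases, $\mathrm{ALG}\to\infty$ and $\rho\,\mathrm{OPT}\le(1+o(1))\mathrm{ALG}$ as $V\to\infty$. $\square$

It remains to construct the rounds in each model.

### 5.1 The Immediate Model

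Let $N$ be large and $\varepsilon=1/(3N)$. A *grain* is an item of size $\varepsilon$. Items are released one at a time, and the triggers of a round are the items for which $\mathrm{ALG}$ opens a bin. Consequently, each round starts with no open bin.

A *supply round* releases grains until $\mathrm{ALG}$ opens its fourth bin of the round. Thus $k_i=4$, and the grains have total size at most $3+\varepsilon$.

A *main round* releases grains of total size $2/3+5\varepsilon$, followed by items $q_1,\dots,q_5$ with

$$s(q_1)=\tfrac13-4\varepsilon,\qquad s(q_2)=\tfrac13+4\varepsilon,\qquad s(q_3)=s(q_4)=s(q_5)=\tfrac13+\varepsilon.$$

The releases stop as soon as a bin is opened for an item other than the first grain, $q_1$, or $q_3$.

If all grains share a bin, then $q_1$ must open a second one. If $q_2$ opens no bin, it joins $q_1$, and $q_3$ must open a third. If $q_4$ opens no bin, it joins $q_3$, and $q_5$ must open a fourth. Hence there are four cases.

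| Case | Triggers | $k_i$ | Total size, at most |
|---|---|---|---|
| 1 | two grains | $2$ | $2/3+5\varepsilon$ |
| 2 | a grain, $q_1,q_2$ | $3$ | $4/3+5\varepsilon$ |
| 3 | a grain, $q_1,q_3,q_4$ | $4$ | $2+7\varepsilon$ |
| 4 | a grain, $q_1,q_3,q_5$ | $4$ | $7/3+8\varepsilon$ |

The adversary plays $N$ main rounds. It inserts a supply round at the beginning and after every sixth occurrence of Case 1.

For the analysis, add imaginary grains to each round so that its size bound is attained. Let $S=O(N)$ be the resulting total size. A round in Case 2, 3, or 4 has size at most $\frac79(k_i-1)+8\varepsilon$. A supply round and the next six rounds in Case 1 have total size $7+31\varepsilon$, and contribute $9$ to $\sum_i(k_i-1)$. Only the last such group can be incomplete. Therefore

$$S\le\frac79\sum_i(k_i-1)+O(1). \tag{10}$$

We now partition the items. All sizes are multiples of $\varepsilon$. To *fill* a set means to add unused grains until its size is $1-\varepsilon$.

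- In a supply round, or in Case 2, form $P_i$ by filling the set of triggers with grains of the same round. A supply round has grains of total size more than $2$ left over.
- In Case 1, form $P_i$ from all grains of the round, and fill it from the latest supply round. This takes size less than $1/3$, so the supply suffices.
- In Cases 3 and 4, the triggers have size $1-\varepsilon$ and form $P_i$. Form another set by filling $\{q_2\}$ or $\{q_2,q_4\}$, respectively, with grains of the same round.

Divide the remaining grains into sets of size $1-\varepsilon$ and at most one smaller set. The total number of sets satisfies $N\le V\le S/(1-\varepsilon)+1=S+O(1)$. Finally, delete the imaginary grains. By (10), Lemma 7 applies with $\lambda=9/7$.

### 5.2 The Deferred Model

Let $N$ be a large multiple of $6$. Put $\delta_i=13^{-i}/N$ and $\varepsilon=\delta_{3N+1}$. Grains again have size $\varepsilon$.

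Round $0$ releases grains of total size $N/6$, and presses pending grains until at least $N/6$ bins have been closed. It has at most $N/6$ triggers. These have total size below $1$ and form $P_0$.

Rounds $1,\dots,N$ have *type* $k=4$, and rounds $N+1,\dots,3N$ have type $k=3$. A round $i$ of type $k$ releases one grain and $(k-1)^2+1$ *main items*. Of these, $k-1$ are *light*, with size $1/k-\delta_i$. The others have size $1/k+k\delta_i$. No $k$ main items of one round fit in a bin.

The adversary first presses the grain. Then, while fewer than $k$ bins have been closed in the round, it presses a largest pending main item of the round. When $j$ bins have been closed, at least $(k-1)(k-1-j)+1$ of these items are pending. Thus the procedure is well defined, $k_i\ge k$, and at most $k-1$ main items are triggers. For $j\le k-2$, at least $k$ main items are pending, so the chosen item is not light. Hence at most one light item is a trigger. Altogether,

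$$\sum_i(k_i-1)\ge\left(\frac N6-1\right)+3N+4N=\frac{43N}6-1.$$

In each round of type $k$, designate $k-2$ light items that are not triggers as *spare*. Call the other main items *ordinary*. We partition the items as follows.

A round $i$ of type $4$ has eight ordinary items. Form two triples, the first containing all main triggers, and set the other two items aside. Add the round's grain to the first triple. If $i>1$, add one spare item of round $i-1$ to each triple. The first resulting set is $P_i$. Both sets have size at most $1+12\delta_i+\varepsilon-\delta_{i-1}<1$.

A round $i$ of type $3$ has four ordinary items. Form two pairs, the first containing all main triggers. Add to the first pair the round's grain and, if $i>N+1$, the spare item of round $i-1$. This is $P_i$, and its size is at most $1+6\delta_i+\varepsilon-\delta_{i-1}<1$.

Add to the second pair one of the $2N$ items set aside above. The size is now below $11/12+1/N$. Add unused grains of round $0$ for as long as the size stays below $1$. Each of these $2N$ sets has room for grains of total size at least $1/12-2/N$, so the remaining grains have total size at most $4$. These grains and the three unused spare items fit in $O(1)$ further sets.

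Thus $V=6N+O(1)$, and Lemma 7 applies with $\lambda=43/36$. This completes the proof of Theorem 4. $\square$

## 6 Small Items

**Theorem 5.** *Suppose that all sizes are at most $\varepsilon$. In both models, as $\varepsilon\to0$, the optimal non-clairvoyant competitive ratio tends to $(3+\sqrt5)/2$ for deterministic algorithms, and to $1/(1-\Omega)$ for randomized algorithms. These values are lower bounds for every $\varepsilon>0$.*

*Proof.* We first show the upper bounds. All open First-Fit bins except the newest have size above $1-\varepsilon$. Thus Lemma 2 holds with $\lambda=1/(1-\varepsilon)$, and so do both analyses in Section 3. At $\lambda=1$, we have $\rho(1)=(3+\sqrt5)/2$, and the solution of (1) is $R=1/(1-\Omega)$. Both ratios are continuous in $\lambda$.

For the lower bounds, it suffices to treat the deferred model. For deterministic algorithms, play only round $0$ of Section 5.2. Its grains fit in $N/6+O(1)$ sets, so Lemma 7 applies with $\lambda=1$.

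For randomized algorithms we use Yao's principle. Let $N$ be large, $V=\lceil\Omega N\rceil$, and $m=N^3$. All items have size $1/m$. The random input has two phases.

- In the first phase, $Vm$ items arrive at time $0$. In each of the intervals $(0,1],\dots,(m-1,m]$, one of them is chosen independently and uniformly, and its delay grows by $1$.
- The second phase has $N$ rounds of length $3$. At the start of each, one item arrives, and its delay grows at rate $1$ for time $Z$. Here $X$ is an independent exponential variable of mean $1$. We set $Z=X$ if $X<\Omega$, and $Z=2$ otherwise.

Delays are otherwise constant until the second phase ends, and grow at rate $1$ afterwards.

Fix a deterministic algorithm. Let $q$ be the probability that it closes fewer than $V-\sqrt V$ bins in the first phase. Its expected cost in that phase is at least $(1-q)(V-\sqrt V)$. Also, each chosen item is pending at the start of its interval with probability at least $q/\sqrt V$. In that event, the algorithm pays at least $1$ during the interval. Hence its expected cost is also at least $mq/\sqrt V$. Using the first bound when $q<1/N$ and the second otherwise, we obtain at least $\Omega N-o(N)$.

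In a round of the second phase, condition on the past. Let $y$ be the time the algorithm would wait before serving the new item if its delay kept growing. The expected cost of the round is at least $\mathbb E[\min\{y,Z\}]+\Pr[Z\ge y]$. This equals $1$ for $y\le\Omega$, and is nondecreasing on $[\Omega,2]$. For $y>2$, it equals $1-\Omega+(2-\Omega)\Omega>1$. Thus

$$\mathbb E[\mathrm{ALG}]\ge(1+\Omega)N-o(N).$$

An offline solution closes all chosen items of the first phase in one bin at time $0$. It splits the other items of that phase into $V+1$ sets of at most $m-1$ items. Whenever $Z=2$, it closes the new item on arrival, together with one of these sets if any remains. It closes everything else at the end.

The number $L$ of rounds with $Z=2$ is binomial with mean $\Omega N$. The expected number of bins is therefore at most $\mathbb E[\max\{L,V+1\}]+2=\Omega N+O(\sqrt N)$. The expected delay is $N\int_0^\Omega ze^{-z}\,\mathrm dz=(1-\Omega-\Omega^2)N$. Hence $\mathbb E[\mathrm{OPT}]\le(1-\Omega^2)N+o(N)$, which gives the lower bound $(1+\Omega)/(1-\Omega^2)=1/(1-\Omega)$. $\square$

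## 7 Further Directions

In the deferred model, a gap of less than $0.005$ remains for deterministic non-clairvoyant algorithms. Round $0$ of our construction forces only one bin per unit of size. Replacing its grains by items slightly larger than $1/13$, $1/157$, and so on may strengthen the bound, as similar sequences do for the price of clustering [9].

For randomized algorithms, it is open whether $1/(1-\Omega)$ is attainable with arbitrary sizes in the deferred model. Our algorithm randomizes only the closing times, and randomizing the assignment may help further.

Finally, our lower bounds do not apply when delay functions are announced upon arrival. For deferred assignment, the optimal deterministic ratio in that setting is now known to lie between $2$ and $2.767$.

## References

[1] L. Ahlroth, A. Schumacher, and P. Orponen. Online bin packing with delay and holding costs. *Operations Research Letters* 41(1), 2013.

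[2] A. Aminian. *Algorithms for Timely Bin Packing, Fair TCP Acknowledgement, and Variants*. Master's thesis, York University, 2025.

[3] Y. Azar, Y. Emek, R. van Stee, and D. Vainstein. The price of clustering in bin-packing with applications to bin-packing with delays. *SPAA*, 2019.

[4] N. Buchbinder, K. Jain, and J. Naor. Online primal-dual algorithms for maximizing ad-auctions revenue. *ESA*, 2007.

[5] P.-L. Chiang, W.-K. Hon, Y.-C. Huang, and L.-T. Yang. Online timely bin packing revisited: A simpler algorithm with optimality in special cases. arXiv:2611.09611, 2026.

[6] P.-L. Chiang, W.-K. Hon, K. Iwama, and L.-T. Yang. Online bin packing with dispatch deadlines. arXiv:2611.08792, 2026.

[7] D. R. Dooly, S. A. Goldman, and S. D. Scott. On-line analysis of the TCP acknowledgment delay problem. *Journal of the ACM* 48(2), 2001.

[8] G. Dósa and J. Sgall. First Fit bin packing: A tight analysis. *STACS*, 2013.

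[9] L. Epstein. On bin packing with clustering and bin packing with delays. *Discrete Optimization*, 2021. arXiv:1908.06727.

[10] A. R. Karlin, C. Kenyon, and D. Randall. Dynamic TCP acknowledgment and other stories about $e/(e-1)$. *Algorithmica* 36, 2003.

[11] Y. Kawase and T. Nakayoshi. Online matching with delays and size-based costs. arXiv:2408.08658, 2024.

[12] T. Lu, R. Ren, and S. Liu. Online bin packing with per-bin maximum delay. arXiv:2609.29589, 2026.

[13] S. S. Seiden. A guessing game and randomized online algorithms. *STOC*, 2000.

## A Holding Costs

Ahlroth et al. [1] also charge for keeping bins open. Suppose that in the immediate model every bin, online or offline, pays a fixed rate from its first arrival until it closes. We show that First-Fit is $10/3$-competitive under the rule of Theorem 1, if a bin's holding cost is counted with its delay and $x$ is replaced by $22/21$.

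Let $W$ be the algorithm's total delay and holding cost. As before, its cost is at most $\frac97s(I)+(1+1/x)W$. Fix an optimal solution with $n^*$ bins, delay $D^*$, and holding cost $H^*$.

Mark an open First-Fit bin the first time the optimal solution closes a bin containing one of its items. By Lemma 2, the delay and holding costs incurred after marking total at most $xn^*$. The delay incurred in unmarked bins is at most $D^*$.

At any time, the unmarked open bins form the classical First-Fit packing of their own items. All these items lie in open bins of the optimal solution. Classical First-Fit uses at most $1.7$ times the optimal number of bins, with no additive term [8]. Hence unmarked bins incur holding cost at most $1.7H^*$, and $W\le xn^*+D^*+1.7H^*$. The algorithm's cost is therefore at most

$$\left(\frac{16}7+\frac{22}{21}\right)n^*+\frac{43}{22}\left(D^*+1.7H^*\right)\le\frac{10}3\,(n^*+D^*+H^*).$$
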